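\documentclass[twocolumn,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\xm}{x_{\min}}
\newcommand{\xM}{x_{\max}}

\begin{document}

\title{On ciphertext-only key recovery for an image encryption scheme
based on chaotic map lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arroyo et al.\ estimated the control parameter of a logistic-map image
cipher from the largest ciphertext value, with an error inversely
proportional to the image size. Two sharper ciphertext-only attacks
are given here. The first reads carries from the last bits of the
ciphertext. In a model where the earlier encryption cycles are
perfect, and for a positive-measure set of parameters, it confines the
parameter to a set of measure exponentially small in the number of
iterations. The second is analyzed in double precision, with no
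assumption on the dynamics. If the image contains a few thousand noisy
pixels, it returns a list that contains the exact key and no key whose
parameter is wrong by more than $8\times10^{-13}(J+1)$, where $J$
bounds the number of cycles. It also finds all the plain-images of the
ciphertext under these keys, without decryption error.
\end{abstract}

\maketitle

{\bfseries
Iterating a chaotic map more often is usually expected to make a
cipher safer. For the cipher studied here, more iterations allow the
ciphertext to determine the secret parameter more precisely.}

\section{Introduction}

The image cipher of Pisarchik et al.~\cite{pisarchik} is keyed by the
parameter $a$ of the logistic map, a number of iterations $n$ and a
number of cycles $j$. Arroyo et al.~\cite{arroyo} showed that four
times the largest ciphertext value approximates $a$, with a mean error
near $5\times10^{-6}$ for a $512\times512$ color image. This leaves
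about $10^{10}$ double-precision candidates. To find $n$ or $j$, they
needed timing measurements and the value of the other sub-key. They
also found that rounding spoils decryption even with the right key, so
trial decryption is not a reliable test of a candidate.

Solak and \c{C}okal pointed out that the cipher is not
invertible~\cite{solak08}, and later broke discretized versions by
algebraic methods~\cite{solak11}. A repaired design appears
in~\cite{jk}, and the estimate from the maximum is discussed further
in~\cite{inadequacy}. Everett's attack on chaotic stream
ciphers~\cite{everett} needs known plaintext. We know of no
ciphertext-only attack on the original scheme that improves
on~\cite{arroyo}.

This paper gives two. Theorem~\ref{th:sieve} replaces an uncertainty
of order $1/D$, for $D$ ciphertext values, by one that is
exponentially small in $n$. It also identifies $n$ without timing. In
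place of the usual wrong-key randomization hypothesis~\cite{hkm}, it
uses a property that we prove for the logistic map itself.
Theorem~\ref{th:list} accounts for every rounding error and covers
periodic windows as well. For $j\le3$ its guaranteed accuracy is six
orders of magnitude better than the mean accuracy measured
in~\cite{arroyo}. No experiments are reported.

Section~\ref{s:scheme} fixes the notation, and Section~\ref{s:design}
isolates three properties of the design. The attacks follow in
Section~\ref{s:attacks}, countermeasures in Section~\ref{s:enh}, and
conclusions in Section~\ref{s:concl}.

\section{Description of the encryption scheme}
\label{s:scheme}

Let $f_a(x)=ax(1-x)$ with $3.57\le a<4$, and put
\[
\xM=\frac a4,\quad \xm=\frac{a^2(4-a)}{16},\quad I=[\xm,\xM].
\]
Write $L=\xM-\xm$ and $\delta=L/255$. In this range,
\begin{gather*}
\xm<0.343,\qquad 0.549<L<1,\\
|d\xm/da|\le1,\qquad dL/da\ge0.85.
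\end{gather*}
The operation $x\oplus y$ forms $x+y$ and subtracts $L$ as long as the
result exceeds $\xM$. Two subtractions may be needed to keep the
result in $I$, as the scheme requires.

Each color component $P_1,\dots,P_m\in\{0,\dots,255\}$ is converted to
$x^i(0)=\xm+LP_i/255$. With $F=f_a^n$, the cycles $r=1,\dots,j$
compute
\begin{equation}
x^i(r)=x^i(r-1)\oplus F\bigl(x^{i-1}(r)\bigr),\quad 1\le i\le m,
\label{eq:round}
\end{equation}
where $x^0(r)=x^m(r-1)$. The ciphertext is $c_i=x^i(j)$, and the
estimate of~\cite{arroyo} is
\[
\hat a=4\max_i c_i\le a.
\]
The attacker knows the implementation and bounds $n\le N$ and
$j\le J$. We take $J\le1000$ and $J<m$.

In Sections~\ref{s:design} and~\ref{s:list} the arithmetic is IEEE
double precision with rounding to nearest, and $F$ and $\oplus$ are
the computed operations. The symbols $\xm,L,\delta$ keep their exact
values. There we assume $a\le4-2^{-40}$, so that rounding cannot push
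an orbit out of $(0,1)$. We write $u=2^{-53}$.

\section{Design problems}
\label{s:design}

We first bound the rounding errors. One logistic iteration has
relative error at most $3.01u$. Hence the computed $L$ has error at
most $2u$, and $x^i(0)$ has error at most $6u$. Put
\[
I^+=[\xm-32u,\ \xM+6u].
\]
By concavity $f_a(I^+)\subset[\xm-24u,\xM]$, so the computed map
preserves $I^+$.

All doubles above $1/2$ are multiples of $u$. Therefore a subtraction
in $\oplus$ returns a multiple of $u$, and it is exact if its result
is below $1$. For $x,y\in I^+$, the addition and the first subtraction
each commit an error of at most $u$. A second subtraction is exact and
gives at most $2\xm+18u<\xM$. Thus $x\oplus y\in I^+$, and
\begin{equation}
|x\oplus y-(x+y-\ell L)|\le6u,
\label{eq:error}
\end{equation}
where $\ell\in\{0,1,2\}$ counts the subtractions.

\subsection{Leakage of the carry}

Floating-point artifacts have been used against another chaotic
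cipher~\cite{baker} and against differential privacy~\cite{mironov}.
Here they reveal that no subtraction took place. Call a ciphertext
value \emph{marked} if it is not a multiple of $u$.

\begin{lemma}\label{l:carry}
If $i\ge2$ and $c_i$ is marked, then
\begin{equation}
F(c_{i-1})+\xm\le c_i+33u.
\label{eq:carry}
\end{equation}
\end{lemma}

\begin{proof}
A subtraction would have produced a multiple of $u$. So $c_i$ is the
rounded sum of $F(c_{i-1})$ and $x^i(j-1)\ge\xm-32u$.
\end{proof}

Neither $j$ nor the plain-image appears in~\eqref{eq:carry}. Marks
arise from sums below $1/2$, which are possible when $\xm<1/4$. This
holds for $a\ge3.71$.

\subsection{Key-dependent spacing of the outputs}

Call $\sigma_i=(x^i(1),\dots,x^i(j))$ the \emph{state} at position
$i$. By~\eqref{eq:round}, the state $\sigma_{i-1}$ and the pixel $P_i$
determine $\sigma_i$, whose last coordinate is the output $c_i$. All
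states considered have coordinates in the interval $I^+$ of their key.

Fix a key and a state, and put $\eta=6(J+1)u$. Adding
up~\eqref{eq:error} over the cycles shows that the output for the
pixel value $P$ satisfies
\begin{equation}
|c(P)-G-\nu_P\delta|\le\eta,\qquad \nu_P\equiv P\pmod{255},
\label{eq:lattice}
\end{equation}
where $\nu_P$ is an integer and $G$ does not depend on $P$. The
chaotic map affects the offset $G$, but not the spacing $\delta$. Put
\[
\tau=1200\eta<8\times10^{-13}(J+1).
\]

\begin{lemma}\label{l:three}
Take two keys with parameters $a,b$ such that $|a-b|>\tau$, and any
state for each. No three consecutive pixel values have outputs under
the first key that are all possible outputs under the second.
\end{lemma}

\begin{proof}
Suppose that $P-1,P,P+1$ do. Their outputs lie in $I^+$, so their
indices $\nu$ differ by at most $255$. Each of $\nu_P-\nu_{P-1}$ and
$\nu_{P+1}-\nu_P$ is then $1$ or $-254$, and they cannot both be
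$-254$. So two of the outputs differ by $\delta(a)$, up to $2\eta$.

By~\eqref{eq:lattice} for the second key,
$|\delta(a)-d\,\delta(b)|\le4\eta$ for an integer $d$. Since
$0.549<\delta(a)/\delta(b)<1.83$ and $4\eta/\delta(b)<10^{-8}$, we
have $d=1$. Then $|L(a)-L(b)|\le1020\eta$, whence
$|a-b|\le1020\eta/0.85=\tau$.
\end{proof}

\subsection{Removal of the decryption error}
\label{s:exact}

The error observed in~\cite{arroyo} comes from inverting a rounded
sum. An attacker can list all the inverses instead.
By~\eqref{eq:error} and the spacing of the doubles in $I^+$, an
equation $x\oplus y=z$ has at most $B=3+37/\xm$ solutions $x\in I^+$.

Fix a trial key and $i\ge j$. Start from $c_{i-j+1},\dots,c_i$,
discarding the key if one of them is outside $I^+$. For
$r=j,\dots,2$, solve~\eqref{eq:round} in every possible way for the
values $x^l(r-1)$ with $i-r+2\le l\le i$. This gives a list
$\Sigma_i$ of at most
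\[
Q=B^{j(j-1)/2}
\]
states. For the right key, it contains $\sigma_i$.

From there one only computes forward, which reproduces the sender's
rounding exactly. A transition from $\Sigma_i$ with output $c_{i+1}$
ends in $\Sigma_{i+1}$, because it extends a solution
of~\eqref{eq:round}. By~\eqref{eq:lattice}, at most one pixel value
gives this output from a given state, except that $0$ and $255$ may
both do so.

Follow these transitions from position $j$ to position $m$. Then form
$\sigma_0=(x^m(0),\dots,x^m(j-1))$ and continue to position $j$. A
path that returns to its initial state satisfies all the encryption
equations, and every plain-image gives such a path. So the closed
paths of this graph, which has $O((m+2^j)Q)$ vertices, are exactly the
plain-images of the ciphertext under the trial key.

\section{Attacks}
\label{s:attacks}

\subsection{Control parameter estimation from the carries}

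The \emph{carry sieve} rejects a trial pair $(b,k)$ for $(a,n)$ when
some marked value violates~\eqref{eq:carry} for that pair. It never
rejects the right pair. We analyze its effect on wrong pairs in the
following model.
\begin{enumerate}
\item Arithmetic is exact, and the term $33u$ is dropped.
\item The inputs $x^i(j-1)$ of the last cycle are independent and
uniform on $I$, as if the earlier cycles were a perfect cipher.
\item Outputs below $1/2$ obtained without subtraction are marked
independently with probability $p>0$. No other output is marked.
\end{enumerate}
Then $c_1,\dots,c_{m-1}$ are independent and uniform. For $D$ such
values the mean of $a-\hat a$ is $4L/(D+1)$. With $a=3.9$ and
$D=3\cdot512^2$ this is $4.5\times10^{-6}$, close to the
$4.7\times10^{-6}$ measured in~\cite{arroyo} for $j=3$.

The sieve uses the $t<m/2$ independent pairs
$(x,c)=(c_{2i-1},c_{2i})$. Almost surely, $c$ was obtained without
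subtraction if and only if $c\ge f_a^n(x)+\xm$.

Call $a$ \emph{mixing} if $f_a$ has an invariant probability
$\mu=\rho\,dx$ on $I$ such that $\rho>0$ almost everywhere, the
Lyapunov exponent is positive, and correlations of functions of
bounded variation decay exponentially. The mixing parameters in
$(3.71,4)$ have positive measure~\cite{young,keller}.

\begin{theorem}\label{th:sieve}
For all but countably many mixing $a\in(3.71,4)$, there are positive
constants $\zeta,\gamma,\kappa,C$, depending only on $a$ and $p$, and
sets $X_n$ of measure at most $Ce^{-\kappa n}$, with the following
property. In the above model, a pair $(b,k)$ with $k\ge1$ survives
with probability at most $e^{-\gamma t}$ if either
\begin{enumerate}
\item[(i)] $|b-a|\le\zeta$ and $b\notin X_n$, or
\item[(ii)] $b=a$ and $k\ne n$.
\end{enumerate}
In particular, the set of $b\in[a-\zeta,a+\zeta]$ that survive with
some $k\le N$ has expected measure at most
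\begin{equation}
Ce^{-\kappa n}+2\zeta Ne^{-\gamma t}.
\label{eq:measure}
\end{equation}
\end{theorem}

The restriction to $|b-a|\le\zeta$ is harmless, since $a-\hat a>\zeta$
has probability at most $(1-\zeta/4)^{2t}$. Thus $O(n+\log N)$
ciphertext values leave a set of measure $O(e^{-\kappa n})$. The
estimate $\hat a$ needs exponentially many values to do as well.

Exponential decay in $n$ is the best possible for this sieve. Indeed,
$f_b^n+\xm(b)$ is $4^n$-Lipschitz in $b$, so $(b,n)$ survives with
probability at least $1/2$ whenever $|b-a|\le4^{-n-1}/t$.

The difficulty in the proof is that nothing is known about the
dynamics of the wrong parameter $b$. We use only that $f_b^k$ is
constant on the fibers of $f_b^r$ when $k\ge r$. A second moment over
these fibers is then averaged in $b$, as in the transversality
method~\cite{ps}. The fibers are described by
\begin{equation}
f_b^r(x)-f_b^r(y)=(-b)^r(x-y)\prod_{i=0}^{r-1}\Pi_i(x,y,b),
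\label{eq:factor}
\end{equation}
where $\Pi_i=f_b^i(x)+f_b^i(y)-1$.

Let $S_i\subset\mathbb C^3$ be the surface $\Pi_i=0$. Where the three
partial derivatives of $\Pi_i$ are nonzero, any coordinate $Z$ is a
function of the other two, $X$ and $Y$. Call such a point \emph{good}
if $\partial_X\partial_Y\log(Z_X/Z_Y)\ne0$. This says that the web of
the three coordinates has nonzero Blaschke curvature, a condition
independent of the choice of $Z$~\cite{blaschke}.

We use Christ's trilinear smoothing inequality for curved analytic
webs~\cite{christ}. Let $y=\xi(x,b)$ near a real good point, and let
$W$ be smooth and supported in a sufficiently small neighborhood of
that point. Then there are $C,\kappa>0$ such that
\begin{equation}
\left|\iint v_1(x)v_2(b)v_3(\xi)\,W\,dx\,db\right|
\le C\|v_3\|_{H^{-1}}^{\kappa}
\label{eq:christ}
\end{equation}
for all measurable $v_1,v_2,v_3$ bounded by $1$, with $v_3$ supported
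in $[0,1]$. Christ's bound is a product of Sobolev norms of negative
order, and this weaker form follows by interpolation.

\begin{lemma}\label{l:web}
Let $i\ge2$. For all but finitely many $a$, only finitely many points
of $S_i\cap\{b=a\}$ are not good.
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_i$. For small complex $b\ne0$, the critical values
$f_b^l(1/2)$, $1\le l\le i$, of $f_b^i$ are small. No two of them add
up to $1$, so the curve $\Pi(\cdot,\cdot,b)=0$ is smooth. It is also
smooth at infinity, where its equation is $x^{2^i}+y^{2^i}=0$. Hence
it is irreducible. A proper factorization of $\Pi$ would therefore
have a factor depending only on $b$, which $\Pi(0,0,b)=-1$ excludes.
So $S_i$ is irreducible.

The points that are not good form an algebraic subset of $S_i$. If one
good point exists, this subset is a finite union of curves and points,
and the lemma follows.

For small $b\ne0$, choose local solutions of
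\[
f_b(x(b))=\tfrac12,\qquad f_b^i(y(b))=1-f_b^{i-1}(\tfrac12).
\]
They define an analytic curve in $S_i$. On it $\Pi_x=0$ because
$i\ge2$, and $\Pi_y\ne0$ because the critical values are small.
Clearly $x(b)$ is not constant. Neither is $y(b)$, since its equation
would then be a polynomial identity in $b$ that fails at $b=0$. Choose
a point of the curve with $x'(b)y'(b)\ne0$. There
$\Pi_b=-\Pi_y\,y'(b)\ne0$, so $b$ is a holomorphic function of $(x,y)$
on a small polydisc.

The function $R=b_x/b_y=\Pi_x/\Pi_y$ is holomorphic on this polydisc
and vanishes on the curve. It is not identically zero, because $f_b^i$
has finitely many critical points. If no point were good, then
$\partial_x\partial_y\log R=0$ wherever $R\ne0$. By analytic
continuation $R=R_1(x)R_2(y)$, so the zeros of $R$ would lie on
horizontal and vertical lines. Our curve does not.
\end{proof}

From now on, $a$ is mixing and avoids the countably many exceptions of
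Lemma~\ref{l:web}.

\begin{lemma}\label{l:decor}
Let $\varepsilon>0$, and let $\varphi:[0,1]\to[0,1]$ be Lipschitz.
There are $\zeta,C,\kappa>0$ with the following property. Suppose that
$|g|\le1$ and that $g$ has mean zero on each interval of a partition
of $I$ of mesh $h$. Then
\[
\sup_{k\ge1}\left|\int_I g\cdot(\varphi\circ f_b^k)\,dx\right|
\le3\varepsilon
\]
for all $b\in[a-\zeta,a+\zeta]$ outside a set of measure at most
$Ch^\kappa$.
\end{lemma}

\begin{proof}
Extend $g$ by zero. Its primitive is supported in $I$ and bounded by
$h$, so $\|g\|_{H^{-1}}\le h$. By enlarging $C$, we may assume that
$h$ is small.

By the ergodic theorem, $|(f_a^r)'|\to\infty$ almost everywhere on
$I$. So we can fix $r$ and a smooth $0\le\theta\le1$, supported inside
$I$, such that $\int_I(1-\theta)<\varepsilon$ and
$|(f_a^r)'|>4/\varepsilon^2$ on $\operatorname{supp}\theta$. By
Lemma~\ref{l:web}, we can also arrange that every point
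$(x,y,a)\in S_i$ with $2\le i<r$ and
$x,y\in\operatorname{supp}\theta$ is good.

These points form compact sets. Cover them by finitely many
neighborhoods in which~\eqref{eq:christ} holds. For small $\zeta$,
both the covering and the derivative bound remain valid for
$|b-a|\le\zeta$.

For $k<r$ the integral is $O(4^rh)\le\varepsilon$. For $k\ge r$, the
substitution $z=f_b^r(x)$ bounds it by $\varepsilon+\|H_b\|_2$, where
\[
H_b(z)=\sum_{f_b^r(x)=z}\frac{\theta(x)g(x)}{|(f_b^r)'(x)|}.
\]
This bound does not depend on $k$. Moreover,
\[
\|H_b\|_2^2=\int\theta(x)g(x)
\sum_{f_b^r(y)=f_b^r(x)}\frac{\theta(y)g(y)}{|(f_b^r)'(y)|}\,dx.
\]
Each contributing $y$ is a simple root of~\eqref{eq:factor}, so it
belongs to exactly one factor. The factors $x-y$, $\Pi_0$ and $\Pi_1$
have at most four roots together, and contribute at most
$\varepsilon^2$.

Let $T_i(b)$ be the contribution of $\Pi_i$ for $2\le i<r$. A
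partition of unity writes $\int_{a-\zeta}^{a+\zeta}|T_i|\,db$ as a
finite sum of integrals~\eqref{eq:christ}. In these, $v_1=v_3=g$,
while $v_2=\operatorname{sign}T_i$ on $[a-\zeta,a+\zeta]$ and $v_2=0$
elsewhere. The weights $W$ do not depend on $g$, so the sum is
$O(h^\kappa)$. By Markov's inequality,
$\sum_i|T_i(b)|\le\varepsilon^2$ outside a set of measure
$O(h^\kappa)$. Off that set, $\|H_b\|_2\le2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sieve}]
(i) Fix $0<\omega\le\xm/10$ with $2\xm+2\omega<1/2$. Choose Lipschitz
functions $\psi,\varphi:[0,1]\to[0,1]$ such that $\psi(\xm)=1$,
$\psi=0$ above $\xm+\omega$, $\varphi=0$ below $\xm+3\omega$, and
$\varphi=1$ above $\xm+4\omega$. Then $\alpha=\int\psi\,d\mu>0$.

Let $|b-a|\le\omega$, so that $\xm(b)\ge\xm-\omega$. Suppose that
$\psi(f_a^nx)\varphi(f_b^kx)>0$ and $2\xm+\omega<c<2\xm+2\omega$. Then
$c$ is marked with probability $p$, and $f_b^k(x)+\xm(b)>c$. So each
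ciphertext pair rejects $(b,k)$ with probability at least
\begin{equation}
p\,\omega\int_I(\psi\circ f_a^n)(\varphi\circ f_b^k)\,dx.
\label{eq:reject}
\end{equation}

We first show that, for all these $b$ and all $k$,
\begin{equation}
\int_I\varphi\circ f_b^k\,dx\ge1/20.
\label{eq:mass}
\end{equation}
The map $f_b$ is injective and expanding on $K=[0.7,0.8]$. Both $K$
and $f_b(K)$ lie in $I(a)\cap I(b)$. For $x\in K$, the point
$y=f_b^k(x)$ lies in $I(b)$, so $y\ge0.9\xm$. If $y<\xm+4\omega$, then
$y<0.35$ and
\[
f_b(y)\ge3.57\cdot0.65\cdot0.9\,\xm>\xm+4\omega.
\]
Thus $\varphi\circ f_b^k$ equals $1$ at $x$ or at $f_b(x)$, which
proves~\eqref{eq:mass}.

Now put $g_n=\psi\circ f_a^n-\alpha$ on $I$. By the decay of
correlations, there is $\lambda<1$ such that
$\int_Ag_n\,d\mu=O(\lambda^n)$ uniformly over intervals $A$. Split $I$
into $\lceil\lambda^{-n/2}\rceil$ equal intervals. Let $\bar g_n$ and
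$\bar\rho_n$ be the averages of $g_n$ and $\rho$ on them. Then
\[
\int_I\rho\,|\bar g_n|\,dx\le
O(\lambda^{n/2})+2\|\rho-\bar\rho_n\|_1\longrightarrow0.
\]
Since $\rho>0$ almost everywhere and $|\bar g_n|\le1$, it follows that
$\|\bar g_n\|_1\to0$.

Apply Lemma~\ref{l:decor} to $g_n-\bar g_n$, with
$\varepsilon=\alpha/160$ and $\zeta\le\omega$. Its exceptional set
$X_n$ has exponentially small measure. For large $n$, all
$b\notin X_n$ with $|b-a|\le\zeta$, and all $k$,
\[
\left|\int_Ig_n\cdot(\varphi\circ f_b^k)\,dx\right|
\le4\varepsilon=\frac{\alpha}{40}.
\]
By~\eqref{eq:mass}, the quantity~\eqref{eq:reject} is then at least
$p\omega\alpha/40$. Independence of the $t$ pairs gives (i). For the
finitely many remaining $n$, take $X_n=[a-\zeta,a+\zeta]$ and enlarge
$C$.

(ii) Put $\chi(y)=\min(y+\xm,1/2)$ and
$v=(\chi\circ f_a^k-\chi\circ f_a^n)_+$. Each pair rejects $(a,k)$
with probability at least $p\int_Iv\,dx$. With $d=|k-n|$, the
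invariance of $\mu$ gives
\[
2\int v\,d\mu=\int|\chi\circ f_a^d-\chi|\,d\mu
\ge\int(\chi\circ f_a^d-\chi)^2d\mu.
\]
The last integral tends to $2\operatorname{Var}_\mu\chi>0$ as
$d\to\infty$. It vanishes for no $d\ge1$, since it would then vanish
for all multiples of $d$. So $\int v\,d\mu$ is bounded below uniformly
in $k\ne n$. The same holds for $\int_Iv\,dx$, because
$\int v\,d\mu\le M\int_Iv\,dx+\mu(\rho>M)$ for every $M$.

Finally, \eqref{eq:measure} follows from (i) by summing over $k$ and
integrating over $b$.
\end{proof}

A single orbit of length $N$ tests all $k\le N$ against one ciphertext
pair. Hence a parameter $b$ as in (i) is eliminated after
$O(N\log N)$ logistic iterations on average, whatever the value of
$j$.

\subsection{Key recovery in floating-point arithmetic}
\label{s:list}

We now drop the model and return to double precision. The only
randomness is in the plain-image.

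Fix a window of positions $i_0+1,\dots,i_0+w$ with $i_0\ge J$. Call it
\emph{$\beta$-noisy} if, given the earlier pixels of the window, each
pixel has probability at most $1-\beta$ of lying in any prescribed set
that contains no three consecutive values. This holds for any fixed
scene with independent sensor noise that gives three consecutive
levels a probability of at least $\beta$ each. For uniformly random
images, $\beta=85/256$. Fix also an integer $s\ge0$, and let $\pi_s$
be the probability that more than $s$ pixels of the window equal
$255$.

A trial key \emph{passes} if some state in its list $\Sigma_{i_0}$ and
some pixel string with at most $s$ values $255$ reproduce the
ciphertext in the window. This is decided as in Viterbi decoding, by
keeping the smallest count of values $255$ for each reachable state.
The cost is $O(Q(w+j)jn)$ operations. The attack has three steps.
\begin{enumerate}
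\item Run upward through the doubles $b\ge\max(\hat a,3.57)$. For each
$(b,k)$ with $k\le N$ that survives the carry sieve, test the keys
$(b,k,l)$ with $l\le J$.
\item Stop when $b$ exceeds the first passing parameter by more than
$\tau$, or leaves the key space. Output the keys that passed.
\item Decrypt with these keys as in Section~\ref{s:exact}.
\end{enumerate}

\begin{theorem}\label{th:list}
Take any key with $3.57\le a\le4-2^{-40}$, $n\le N$ and $j\le J$, and
suppose that the window is $\beta$-noisy. Except with probability at
most
\begin{equation}
\pi_s+2^{50+124J}NJ\,(w+1)^s(1-\beta)^w,
\label{eq:fail}
\end{equation}
the output contains the exact key $(a,n,j)$, and every key in it has
$|b-a|\le\tau$. In that case the attack tries at most
$2^{51}(a-\hat a+\tau)+1$ values of $b$, and the original image is
among those found in Step~3.
\end{theorem}

\begin{proof}
The right key survives the sieve by Lemma~\ref{l:carry}. It passes
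unless the window has more than $s$ values $255$.

Consider a wrong key with $|b-a|>\tau$. The true state at position
$i_0$ may depend on the whole image, including the window, so we do
not condition on it. Instead, fix an arbitrary starting state for the
right key and another for the wrong key. Fix also the set of at most
$s$ positions at which the wrong key uses the value $255$.

Feed the pixels of the window to the right key from its fixed state,
and let the wrong key try to reproduce the outputs.
By~\eqref{eq:lattice}, the wrong key has at most one possible move at
each step. As long as it succeeds, both current states are therefore
functions of the earlier pixels of the window. By Lemma~\ref{l:three},
the values of the next pixel that let it continue include no three
consecutive ones. So it completes the window with probability at most
$(1-\beta)^w$.

There are fewer than $2^{50}NJ$ keys. There are fewer than $2^{62}$
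doubles in $(0,1)$, hence at most $2^{124J}$ pairs of starting states.
There are at most $(w+1)^s$ sets of positions. The union bound over
these choices includes the state that actually occurs, and
gives~\eqref{eq:fail}.

Outside these events, the first passing parameter lies in
$[a-\tau,a]$. The scan therefore reaches $a$ and tries nothing beyond
$a+\tau$. The count follows because the doubles in $[2,4]$ have
spacing $2^{-51}$. The claim on Step~3 was proved in
Section~\ref{s:exact}.
\end{proof}

For example, take $N=100$, $J=3$, $\beta=0.1$ and $s=0$, with an
unsaturated window of $3200$ pixels. Then \eqref{eq:fail} is below
$2^{-56}$ and $\tau<3.2\times10^{-12}$. For $j=3$, the mean and
largest values of $a-\hat a$ reported in~\cite{arroyo} are
$4.72\times10^{-6}$ and $3.36\times10^{-5}$. They correspond to scans
of about $2^{33.3}$ and $2^{36.1}$ parameters.

\section{Enhancements}
\label{s:enh}

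The analysis bears on three possible repairs.
\begin{itemize}
\item Constant-time encryption prevents the timing attack
of~\cite{arroyo}, but affects neither attack given here.
\item Larger $n$ or $j$ does not remove the leaks. The carry sieve
ignores $j$, and the accuracy $\tau$ is independent of $n$ and only
linear in $J$.
\item Integer arithmetic with a public modulus removes both the marks
and the key-dependent spacing. This supports the recommendations
of~\cite{arroyo}, though it does not prove the modified cipher secure.
\end{itemize}

\section{Conclusions}
\label{s:concl}

One ciphertext reveals much more about the key than its maximum does.
In the model of Theorem~\ref{th:sieve}, its carries leave an
exponentially small set of parameters and identify the number of
iterations. The constants of that theorem are not explicit.
Theorem~\ref{th:list} gives explicit guarantees for the
double-precision cipher. It still scans the interval left by $\hat a$,
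and its worst-case cost per key grows quickly with $j$. Its output is
a list that contains the exact key and the exact image; we do not
claim that either is unique.

\begin{thebibliography}{99}
\bibitem{pisarchik} A.~N. Pisarchik, N.~J. Flores-Carmona and
M.~Carpio-Valadez, Encryption and decryption of images with chaotic
map lattices, Chaos \textbf{16}, 033118 (2006).
\bibitem{arroyo} D.~Arroyo, R.~Rhouma, G.~Alvarez, S.~Li and
V.~Fernandez, On the security of a new image encryption scheme based
on chaotic map lattices, arXiv:0804.2174 (2008).
\bibitem{solak08} E.~Solak and C.~\c{C}okal, Comment on ``Encryption
and decryption of images with chaotic map lattices'', Chaos
\textbf{18}, 038101 (2008).
\bibitem{solak11} E.~Solak and C.~\c{C}okal, Algebraic break of image
ciphers based on discretized chaotic map lattices, Inf. Sci.
\textbf{181}, 227 (2011).
\bibitem{jk} K.~Jastrz\c{e}bski and Z.~Kotulski, On improved image
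encryption scheme based on chaotic map lattices, Eng. Trans.
\textbf{57}, 89 (2009).
\bibitem{inadequacy} D.~Arroyo, G.~Alvarez and V.~Fernandez, On the
inadequacy of the logistic map for cryptographic applications,
arXiv:0805.4355 (2008).
\bibitem{everett} S.~Everett, On the use of dynamical systems in
cryptography, arXiv:2405.03038 (2024).
\bibitem{hkm} C.~Harpes, G.~G. Kramer and J.~L. Massey, A
generalization of linear cryptanalysis and the applicability of
Matsui's piling-up lemma, EUROCRYPT 1995.
\bibitem{baker} G.~Alvarez and S.~Li, Breaking an encryption scheme
based on chaotic Baker map, arXiv:nlin/0403029.
\bibitem{mironov} I.~Mironov, On significance of the least significant
bits for differential privacy, ACM CCS 2012.
\bibitem{young} L.-S. Young, Decay of correlations for certain
quadratic maps, Commun. Math. Phys. \textbf{146}, 123 (1992).
\bibitem{keller} G.~Keller, Exponents, attractors and Hopf
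decompositions for interval maps, Ergodic Theory Dynam. Systems
\textbf{10}, 717 (1990).
\bibitem{ps} Y.~Peres and B.~Solomyak, Absolute continuity of
Bernoulli convolutions, a simple proof, Math. Res. Lett. \textbf{3},
231 (1996).
\bibitem{blaschke} W.~Blaschke and G.~Bol, \emph{Geometrie der Gewebe}
(Springer, 1938).
\bibitem{christ} M.~Christ, On trilinear oscillatory integral
inequalities and related topics, arXiv:2007.12753 (2020).
\end{thebibliography}

\end{document}
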